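# Majority Polynomials for High Frequency Moments

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Ganguly's bound for estimating the $p$th frequency moment $F_p$, $p>2$, of a data stream with insertions and deletions. A sketch of

$$O\big(p^2E(p,n)\,n^{1-2/p}(\epsilon^{-2}+\epsilon^{-4/p}\log n)\log(nmM)\big)$$

bits, with worst-case update time $O(\log n)$, determines $F_p$ to within a factor of $1\pm\epsilon$. Here $E(p,n)=(1-2/p)^{-1}(1-n^{-4(1-2/p)})$, the stream has $m$ updates of magnitude at most $M$, and the implied constants are absolute. The proof writes $|f_i|^p$ as an integral of threshold tests and evaluates each test by a majority vote among the tables of a CountSketch. It needs no Taylor expansion, no analysis of collisions between heavy items, and only 4-wise independence.

## 1 Introduction

A streaming algorithm reads its input once and must answer a query from a small summary. The input here is a sequence of $m$ records $(i,v)$, with $i\in[n]$ and $v$ an integer of magnitude at most $M$. Each record adds $v$ to the coordinate $f_i$ of a vector $f$ that is initially zero. The task, posed by Alon, Matias and Szegedy [1], is to approximate $F_p=\sum_i|f_i|^p$ to within a factor of $1\pm\epsilon$. We measure space in words of $O(\log(nmM))$ bits. An operation on words, or an evaluation of an $O(1)$-wise independent hash function, takes unit time. Throughout, $p>2$, $n\ge2$, $mM\ge2$, and $\log$ is to base 2.

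| Algorithm | Space $O(\cdot)$ in words, for fixed $p$ | Update time $O(\cdot)$ |
|---|---|---|
| IW [14] | $n^{1-2/p}(\epsilon^{-1}\log n)^{O(1)}$ | $\log^{O(1)}(nmM)$ |
| AKO [3] | $n^{1-2/p}\epsilon^{-2-4/p}\log n$ | $\log n$ |
| Ganguly [8] | $n^{1-2/p}(\epsilon^{-2}+\epsilon^{-4/p}\log n)$ | $\log n$ |
| Ganguly [9], GW [10] | $n^{1-2/p}(\epsilon^{-2}+\epsilon^{-4/p}\log n)$ | $\log^2 n$ |
| WXZ [17] | $n^{1-2/p}\epsilon^{-2}\log n\log^2(1/\epsilon)$ | not compared |
| this paper | $n^{1-2/p}(\epsilon^{-2}+\epsilon^{-4/p}\log n)$ | $\log n$ |

Figure 1: Algorithms for $F_p$, $p>2$, with constant success probability.

Indyk and Woodruff [14] first reached the optimal exponent $1-2/p$. Andoni, Krauthgamer and Onak [3] replaced their subsampling hierarchy by a random scaling of the coordinates. Ganguly [8] then improved the dependence on $\epsilon$, using averaged Taylor polynomial estimators of $|f_i|^p$. For linear sketches, his term $n^{1-2/p}\epsilon^{-2}$ is necessary by Li and Woodruff [15], and his term $n^{1-2/p}\log n$ at constant $\epsilon$ is necessary by Andoni et al. [4].

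Two later proofs reach the same space bound. Ganguly [9] combines the Taylor estimator with an error-correcting code and a hierarchy of sketches of decreasing size. Ganguly and Woodruff [10], who also treat small failure probabilities, use such a hierarchy with complex roots of unity. Both must control collisions between heavy items, and both have update time $O(\log^2n)$. The known simple arguments give weaker bounds. Andoni's max-stable sketch [2] achieves a constant approximation. The recent telescoping estimator of Woodruff, Xie and Zhou [17, Appendix B] achieves $1\pm\epsilon$ but loses logarithmic factors.

In this paper we prove the main theorem of [8] in full, including its dependence on $p$ and its update time (Theorem 8). Apart from textbook inequalities, the only result we quote is the $F_2$ sketch of [1].

*Overview.* After random scaling, a CountSketch reveals $f_i$ with noise of about $T_i/p$, where $T_i$ is a known random threshold. If we could test exactly whether $|f_i|>t$ for each $t\ge T_i$, we could estimate

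$$|f_i|^p=\int_0^\infty \mathbf 1_{|f_i|>t}\;pt^{p-1}\,dt$$

by giving each available $t$ the weight $1/\Pr[T_i\le t]$. But the test is noisy when $t$ is near $|f_i|$, and its bias depends on the unknown law of the noise.

We therefore change the test. Each table casts a vote whose mean is an affine function of that table's estimate of $|f_i|/t$, and we compute the probability that the majority says yes. This probability is multilinear in the estimates, so its expectation does not depend on the law of the noise. The expectation is a smoothed step function of $|f_i|/t$. By scale invariance, the smoothing only multiplies the integral by a known constant. One formula thus does the two jobs that [8, 9, 10] treat separately: estimating $p$th powers, and compensating for noisy sampling decisions. It also treats heavy and light items alike.

Several ingredients are borrowed. The scaling is from [3] and the weights are those of Horvitz and Thompson [13]. The plan of locating a frequency with one sketch, and then evaluating a polynomial in independent estimates from a second, is Ganguly's [8]. Averaging over thresholds is related to the random level boundaries of [14]. Symmetric multilinear estimators are Hoeffding's U-statistics [11]. The majority polynomial is a standard amplifier [5, 7], and its derivatives are pivotal probabilities, as in the Margulis–Russo formula (see [16]). To our knowledge, its use as a moment estimator is new.

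## 2 Majority polynomial estimator

We use Hoeffding's inequality [12] in the following form. If $s$ independent variables lie in an interval of length $c$, then their average exceeds its expectation by $\delta$ or more with probability at most $e^{-2s\delta^2/c^2}$.

Let $s$ be odd and define the multilinear polynomial

$$Q(z)=\sum_{\substack{b\in\{-1,1\}^s\\ b_1+\dots+b_s>0}}\ \prod_{r=1}^s\frac{1+b_rz_r}{2}.$$

For $z\in[-1,1]^s$, this is the probability that independent $\pm1$ votes with means $z_1,\dots,z_s$ have a positive sum. For a threshold $t>0$ and $x\in\mathbb R^s$, put

$$Q_t(x)=Q\big(p(x_1/t-1),\dots,p(x_s/t-1)\big).$$

Thus $Q_t(x)$ is a probability whenever $|x_r-t|\le t/p$ for all $r$. For $a\ge0$, define the smoothed step

$$\rho(a,t)=\begin{cases}Q_t(a,\dots,a)&\text{if }|a-t|\le t/p,\\ \mathbf 1_{a>t}&\text{otherwise.}\end{cases}$$

Write $d\mu(t)=pt^{p-1}dt$, so that $\mu([0,t])=t^p$. Let $\kappa=\int_0^\infty\rho(1,t)\,d\mu(t)$, a number that depends only on $p$ and $s$.

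**Lemma 1**

*(a) If $|a-t|\ge t/(4p)$, then $|\rho(a,t)-\mathbf 1_{a>t}|\le e^{-s/32}$.*

*(b) If $t^p>4a^p$, then $a<t-t/p$, and so $\rho(a,t)=0$.*

*(c) $\int_0^\infty\rho(a,t)\,d\mu(t)=\kappa a^p$, and $1/e\le\kappa\le4$.*

**Proof** In (a) we may assume $|a-t|\le t/p$. The votes then have a common mean of magnitude at least $1/4$, with the sign of $a-t$, and Hoeffding's inequality applies. Part (b) follows from $(1-1/p)^p\ge1/4$. The identity in (c) holds because $\rho(a,t)$ depends only on $a/t$. Finally, $\kappa\le4$ by (b), and $\kappa\ge(1+1/p)^{-p}\ge1/e$ because $\rho(1,t)=1$ for $t<(1+1/p)^{-1}$. ∎

Once we integrate over the threshold, each variable has only $O(1/s)$ influence. We write $\partial_r$ for the derivative in the $r$th variable.

**Lemma 2** *Let $J\subset(0,\infty)$ be a compact interval, let $0\le w(t)\le W$ on $J$, and let $P(x)=\int_JQ_t(x)w(t)\,dt$. If $|x_r-t|\le t/p$ for all $r\in[s]$ and $t\in J$, then $0\le\partial_rP(x)\le4W/s$ for all $r$.*

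**Proof** Fix $t\in J$, and let $D_r$ be the value of $\partial_rQ$ at the vector of means $(p(x_q/t-1))_{q\in[s]}$. Then $2D_r$ is the probability that vote $r$ is *pivotal*, meaning that the other votes are tied. Whenever one vote is pivotal, so are all $(s+1)/2$ votes on the winning side. Hence $\sum_qD_q\ge(s/2)D_r$. Since $x_q\ge t/2$ for all $q$,

$$-\frac{d}{dt}Q_t(x)=\sum_q\frac{px_q}{t^2}D_q\ \ge\ \frac s4\cdot\frac ptD_r=\frac s4\,\partial_rQ_t(x)\ \ge\ 0.$$

Therefore $0\le\partial_rP(x)\le(4W/s)\int_J-\frac{d}{dt}Q_t(x)\,dt$. The last integral is a difference of two probabilities, so it is at most 1. ∎

**Multilinear functions of a sketch.** A CountSketch$(B,s)$ of a vector $g\in\mathbb R^n$ [6] consists of $s$ independent tables with $B$ counters each. Table $r$ uses a pairwise independent hash function $h_r:[n]\to[B]$ and, independently, 4-wise independent signs $\xi_r(i)$. Its counter $b$ holds $\sum_{j:h_r(j)=b}\xi_r(j)g_j$. Its estimate $\nu_{ir}$ of $g_i$ is $\xi_r(i)$ times counter $h_r(i)$. Let $\nu_i=(\nu_{i1},\dots,\nu_{is})$.

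**Lemma 3** *Let $\Delta>0$ and $\|g\|_2^2\le B\Delta^2/4$, and let $P_1,\dots,P_n$ be multilinear polynomials in $s$ variables.*

*(a) With probability at least $1-ne^{-s/8}$, $|\operatorname{median}_r\nu_{ir}-g_i|\le\Delta$ for all $i$.*

*(b) $\mathbb E[P_i(\nu_i)]=P_i(g_i,\dots,g_i)$.*

*(c) If $|\partial_rP_i|\le c_i$ on the cube $[g_i-\Delta,g_i+\Delta]^s$ for all $i$ and $r$, then $\mathsf{Var}\big[\sum_iP_i(\nu_i)\big]\le s\Delta^2\sum_ic_i^2$.*

**Proof** Let $\sigma^2=\|g\|_2^2/B\le\Delta^2/4$, and let

$$Z_{ir}=\nu_{ir}-g_i=\sum_{k\ne i}\xi_r(i)\xi_r(k)g_k\mathbf 1_{h_r(k)=h_r(i)}.$$

For $k\ne i$ and $l\ne j$, the product $\xi_r(i)\xi_r(k)\xi_r(j)\xi_r(l)$ has mean zero unless $\{i,k\}=\{j,l\}$. Hence

$$\mathbb E[Z_{ir}]=0,\qquad\mathbb E[Z_{ir}^2]\le\sigma^2,\qquad\mathbb E[Z_{ir}Z_{jr}]=g_ig_j/B\quad(i\ne j).$$

By Chebyshev's inequality, $\Pr[|Z_{ir}|>\Delta]\le1/4$. Hoeffding's inequality and a union bound now give (a). Part (b) holds because the tables are independent.

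For (c), expand $P_i(g_i+z_1,\dots,g_i+z_s)=\sum_{A\subseteq[s]}a_{iA}\prod_{r\in A}z_r$, and put $Y_A=\sum_ia_{iA}\prod_{r\in A}Z_{ir}$. Then $\sum_iP_i(\nu_i)=\sum_AY_A$. By independence of the tables, the $Y_A$ with $A\ne\emptyset$ have mean zero and are uncorrelated. For $|A|=d\ge1$,

$$\mathbb E[Y_A^2]\le\sigma^{2d}\sum_ia_{iA}^2+B^{-d}\Big(\sum_i|a_{iA}||g_i|^d\Big)^2\le2\sigma^{2d}\sum_ia_{iA}^2\le\Delta^{2d}\sum_ia_{iA}^2.$$

The middle step uses Cauchy–Schwarz and $\sum_ig_i^{2d}\le\|g\|_2^{2d}$. Now let $z$ be uniform in $\{-\Delta,\Delta\}^s$. Distinct monomials in $z$ are orthogonal, so

$$\sum_{A\ni r}a_{iA}^2\Delta^{2|A|}=\Delta^2\,\mathbb E\big[(\partial_rP_i(g_i+z_1,\dots,g_i+z_s))^2\big]\le\Delta^2c_i^2.$$

Every nonempty $A$ contains some $r$, so summing over $r$ and $i$ proves (c). ∎

## 3 Algorithm

Let $0<\epsilon\le1$. Let $s$ be the least odd integer that is at least $64\ln(100n)$, and let $N$ be the power of two in $[n,2n)$. Put

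$$K=10^5\,n^{1-2/p}\max(\epsilon^{-4/p},\ \epsilon^{-2}/s),$$

and let $B$ be the least power of two that is at least $2^{17}p^2E(p,n)K$.

The *level* $L_i$ of item $i$ is the number of leading zeros in a pairwise independent $(\log N)$-bit hash of $i$. Thus $\Pr[L_i\ge l]=2^{-l}$ for $0\le l\le\log N$. Put $y_i=2^{\lceil L_i/p\rceil}$ and $g_i=f_iy_i$. The algorithm keeps three structures, whose random bits are independent of each other and of the levels.

- HH and Est are two CountSketch$(B,s)$ structures for $g$. They treat the record $(i,v)$ as $(i,vy_i)$.
- The third is the sketch of [1] for $f$. With $O(1)$ words and $O(1)$ update time, it returns $\hat F_2\in[F_2/2,F_2]$ with probability at least $0.99$.

On a query, the algorithm returns 0 if $\hat F_2=0$, as is always the case when $f=0$. Otherwise, let

$$T=(\hat F_2/K)^{1/2},\qquad\Delta=\frac{T}{4p},\qquad T_i=2^{-L_i/p}\,T,\qquad\pi(t)=\Pr[T_i\le t],$$

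where the probability is over $L_i$ alone. Let $\hat g_i$ be the median estimate of $g_i$ from HH, and let $\nu_i$ be the vector of estimates of $g_i$ from Est. Put $\hat f_i=|\hat g_i|/y_i$, and test item $i$ against the threshold $t$ by

$$\hat\rho_i(t)=\begin{cases}Q_t\big(\operatorname{sgn}(\hat g_i)\,\nu_i/y_i\big)&\text{if }|\hat f_i-t|\le t/(2p),\\ \mathbf 1_{\hat f_i>t}&\text{otherwise.}\end{cases}$$

The estimate of $F_p$ is

$$\Theta=\frac1\kappa\sum_{i\in[n]}\vartheta_i,\qquad\text{where}\quad\vartheta_i=\int_{T_i}^\infty\hat\rho_i(t)\,\frac{d\mu(t)}{\pi(t)}.$$

### Analysis

Assume $f\ne0$ and fix a value $\hat F_2\in[F_2/2,F_2]$, so that $T$ is a constant. Hölder's inequality gives $F_2\le n^{1-2/p}F_p^{2/p}$, and therefore $T^2\le10^{-5}F_p^{2/p}\min(\epsilon^{4/p},s\epsilon^2)$. Since also $F_{2p-2}\le F_p^{2-2/p}$, we have

$$T^p\le10^{-5}\epsilon^2F_p,\qquad T^2F_{2p-2}/s\le10^{-5}\epsilon^2F_p^2.\tag{1}$$

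The least possible value of $T_i$ is $t_0=TN^{-1/p}$. The function $\pi$ equals $0$ below $t_0$, equals $2^{-\lceil p\log(T/t)\rceil}$ on $[t_0,T]$, and equals $1$ above $T$. Hence

$$\pi(t)\le(t/T)^p\ \ (t\ge0),\qquad\pi(t)\ge1/N\ \ (t\ge t_0),\qquad t^p/\pi(t)\le2T^p\ \ (t_0\le t\le T).\tag{2}$$

Let $\mathcal G$ be the event that $\|g\|_2^2\le B\Delta^2/4$ and $|\hat g_i-g_i|\le\Delta$ for all $i$. It is determined by the levels and HH.

**Lemma 4** $\Pr[\mathcal G]\ge0.98$.

**Proof** Let $\alpha=1-2/p$. Since $y_i\le2\cdot2^{L_i/p}$, $1-2^{-\alpha}\ge\alpha/2$ and $2N\le n^4$,

$$\mathbb E[y_i^2]\le4\sum_{l=0}^{\log N}2^{-\alpha l}=4\,\frac{1-(2N)^{-\alpha}}{1-2^{-\alpha}}\le8E(p,n).$$

So $\mathbb E\big[\|g\|_2^2\big]\le8E(p,n)F_2\le16E(p,n)KT^2\le\frac1{128}\cdot B\Delta^2/4$. By Markov's inequality, the first condition fails with probability at most $1/128$. When it holds, the second fails with probability at most $ne^{-s/8}<0.01$, by Lemma 3(a). ∎

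We compare $\sum_i\vartheta_i$ with a noise-free version that depends only on the levels:

$$\Phi=\sum_{i\in[n]}\phi_i,\qquad\text{where}\quad\phi_i=\int_{T_i}^\infty\rho(|f_i|,t)\,\frac{d\mu(t)}{\pi(t)}.$$

Lemma 5 bounds the error due to sampling, and Lemma 6 the error due to sketching.

**Lemma 5** *$|\mathbb E[\Phi]-\kappa F_p|\le T^p$ and $\mathsf{Var}[\Phi]\le16\,T^pF_p$.*

**Proof** Abbreviate $\rho(|f_i|,t)$ to $\rho(t)$. By the definition of $\pi$, $\mathbb E[\phi_i]=\int_{t_0}^\infty\rho\,d\mu$. By Lemma 1(c), this is within $t_0^p\le T^p/n$ of $\kappa|f_i|^p$, which proves the first claim.

The part of $\phi_i$ that comes from $t\ge T$ is a constant. The rest is $R_i=\int_{t_0}^T\mathbf 1_{T_i\le t}\,\rho(t)\,d\mu(t)/\pi(t)$. For $u\le t$ we have $\mathbb E[\mathbf 1_{T_i\le u}\mathbf 1_{T_i\le t}]=\pi(u)$. Using $0\le\rho\le1$, (2) and Lemma 1(c),

$$\mathbb E[R_i^2]=2\int_{t_0}^T\frac{\rho(t)}{\pi(t)}\int_{t_0}^t\rho(u)\,d\mu(u)\,d\mu(t)\le2\int_{t_0}^T\rho(t)\frac{t^p}{\pi(t)}\,d\mu(t)\le16\,T^p|f_i|^p.$$

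The levels are pairwise independent, so the variances of the $\phi_i$ add. ∎

Let $H=\{i:T_i^p\le4|f_i|^p\}$ and $V=\frac1s\sum_{i\in H}\big(16T^2|f_i|^{2p-2}+4T^{2p}\big)$.

**Lemma 6** *Fix the levels and HH so that $\mathcal G$ holds. Then, over the random bits of Est,*

$$\Big|\mathbb E\Big[\sum_i\vartheta_i\Big]-\Phi\Big|\le4Ne^{-s/32}F_p\qquad\text{and}\qquad\mathsf{Var}\Big[\sum_i\vartheta_i\Big]\le V.$$

**Proof** Since $y_i\ge T/T_i$, every $t\ge T_i$ satisfies

$$\big|\hat f_i-|f_i|\big|\le\frac{\Delta}{y_i}\le\frac{T_i}{4p}\le\frac t{4p}.\tag{3}$$

Let $J_i=\{t\ge T_i:|\hat f_i-t|\le t/(2p)\}$. This is a compact interval, possibly empty.

Suppose $t\in J_i$. Then $\hat f_i\ge3t/4>\Delta/y_i$, so $\hat g_i$ has the sign of $g_i$. The map $x\mapsto\operatorname{sgn}(\hat g_i)x/y_i$ therefore sends $g_i$ to $|f_i|$. By (3), it sends every point of $[g_i-\Delta,g_i+\Delta]$ to a point whose distance from $t$ is at most

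$$\frac t{4p}+\frac t{4p}+\frac t{2p}=\frac tp.\tag{4}$$

In particular, $\big||f_i|-t\big|\le t/p$. Lemma 3(b) then gives $\mathbb E[\hat\rho_i(t)]=\rho(|f_i|,t)$, and Lemma 1(b) gives $t^p\le4|f_i|^p$.

Suppose instead that $t\ge T_i$ and $t\notin J_i$. By (3), $|f_i|$ lies on the same side of $t$ as $\hat f_i$, at distance more than $t/(4p)$. So $\hat\rho_i(t)=\mathbf 1_{|f_i|>t}$. By Lemma 1, this differs from $\rho(|f_i|,t)$ by at most $e^{-s/32}$, and both vanish when $t^p>4|f_i|^p$.

Integrating over $t$ and using $\pi(t)\ge1/N$, we get $|\mathbb E[\vartheta_i]-\phi_i|\le4Ne^{-s/32}|f_i|^p$. This proves the first claim.

For the variance, note that $\vartheta_i=P_i(\nu_i)$ for the multilinear polynomial

$$P_i(x)=\text{constant}+\int_{J_i}Q_t\big(\operatorname{sgn}(\hat g_i)\,x/y_i\big)\,\frac{pt^{p-1}}{\pi(t)}\,dt.$$

If $J_i$ is empty, then $P_i$ is constant and we take $c_i=0$ in Lemma 3(c). Otherwise $i\in H$, since any $t\in J_i$ satisfies $T_i^p\le t^p\le4|f_i|^p$. By (4), Lemma 2 applies throughout the cube $[g_i-\Delta,g_i+\Delta]^s$. So we may take

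$$c_i=\frac4{sy_i}\sup_{t\in J_i}\frac{pt^{p-1}}{\pi(t)},\qquad\text{and then by (3),}\quad s\Delta c_i\le\sup_{t\in J_i}\frac{T_it^{p-1}}{\pi(t)}.$$

For $t\ge T$, the last ratio is at most $Tt^{p-1}\le4T|f_i|^{p-1}$. For $t<T$, it is at most $t^p/\pi(t)\le2T^p$, by (2). Lemma 3(c) now bounds the variance by $\frac1s\sum_i(s\Delta c_i)^2\le V$. ∎

**Lemma 7** *If $\epsilon\ge1/n$, then $\Pr[|\Theta-F_p|\le0.6\,\epsilon F_p]\ge0.9$.*

**Proof** By (2), $\Pr[i\in H]\le4|f_i|^p/T^p$. Together with (1), this gives

$$\mathbb E[V]\le\frac{16}s\big(T^2F_{2p-2}+T^pF_p\big)\le32\cdot10^{-5}\epsilon^2F_p^2.$$

Apply Chebyshev's inequality in Lemma 6 and average over the levels and HH. The probability that $\mathcal G$ holds and $\sum_i\vartheta_i$ is more than $\epsilon F_p/10$ from its conditional mean is at most $0.032$. Similarly, Lemma 5 and (1) give $\Pr[|\Phi-\mathbb E[\Phi]|>\epsilon F_p/10]\le0.016$.

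The two biases in those lemmas add up to

$$T^p+4Ne^{-s/32}F_p\le10^{-5}\epsilon F_p+\frac{8n}{(100n)^2}F_p\le\frac{\epsilon F_p}{100}.$$

We must also allow for the failure of $\hat F_2$ and of $\mathcal G$. In all, $|\kappa\Theta-\kappa F_p|\le0.21\,\epsilon F_p$ except with probability $0.01+0.02+0.032+0.016<0.1$. Dividing by $\kappa\ge1/e$ finishes the proof. ∎

We can now prove Theorem 12 of [8]. (The exponent printed there as $4/q$ is $4/p$, as in that paper's abstract.)

**Theorem 8** *Let $p>2$ and $0\le\epsilon\le1$. There is a one-pass sketch with worst-case update time $O(\log n)$ that returns $\hat F_p$ with $\Pr[|\hat F_p-F_p|\le\epsilon F_p]\ge0.8$. Up to an absolute constant factor, its size in bits is at most*

$$\min\left(n\log(mM),\ \ \frac{p^2E(p,n)\,n^{1-2/p}\,(\log n)\log(nmM)}{\epsilon^2\min(\log n,\ \epsilon^{4/p-2})}\right).$$

**Proof** For $\epsilon>0$, the second term of the minimum is $sB\log(nmM)$ up to absolute constant factors. If $\epsilon=0$, or $B>n$, or the first term is the smaller one, we store $f$ exactly. This meets the bound in each case.

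Otherwise we run the algorithm above. Since $E(p,n)\ge1/2$, we have $n\ge B\ge p^2n^{1-2/p}\epsilon^{-4/p}$. Hence $\epsilon\ge n^{-1/2}$, and Lemma 7 applies. There are $O(sB)$ counters, each an integer of magnitude at most $mM\max_iy_i\le4nmM$. There are $O(s)$ hash functions, each given by a polynomial of degree at most 3 over the field with $N$ elements, so the seeds occupy $O(s)$ words. An update finds $y_i$ from a table of $\log N+1$ integers, evaluates $O(s)$ hash functions and changes $O(s)$ counters. Appendix A shows that $\Theta$ can be computed within the same space, with a rounding error of at most $0.4\,\epsilon F_p$. ∎

## A Notes

*Evaluating $\Theta$.* The sketch stores only integers, so rounding occurs only at query time. By symmetry and multilinearity,

$$Q_t(x)=\sum_{j=0}^s\beta_j\,e_j(x)\,t^{-j},$$

where $e_j$ is the $j$th elementary symmetric polynomial. The coefficients $\beta_j$ can be read off from the univariate polynomial $Q_1(a,\dots,a)=\sum_j\beta_j\binom sja^j$. Since $\pi$ is a step function with $O(s)$ steps, $\kappa$ and each $\vartheta_i$ are linear combinations of $O(s^2)$ integrals of powers of $t$ over explicit intervals.

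The condition $B\le n$ implies $p^2\le n^{2/p}$, so $p\le\log n=O(s)$. When $f\ne0$ and $\hat F_2$ is accurate, the endpoints of these intervals lie between $(nmM)^{-O(1)}$ and $(nmM)^{O(1)}$. All coefficients, integrands and integrals therefore have magnitude at most $(nmM)^{O(s)}$. Arithmetic with $O(s\log(nmM))$ bits then gives $\Theta$ to within $0.4/n\le0.4\,\epsilon F_p$.

We process the items one at a time and keep $O(s)$ such numbers, which takes $O(s^2)$ words. This is $O(sB)$ words because, with $\alpha=1-2/p$,

$$B\ge n^\alpha E(p,n)\ge(n^\alpha-1)/\alpha\ge\ln n.$$

The reporting time is $n\log^{O(1)}(nmM)$.
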